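\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dists}{\mathbf{F}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\spa}{\mathsf{SPA}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Nearly Tight Guarantees for the Second-Price Auction\\ under Anonymous Information}
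\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces $n$ bidders with independent values and knows only the distribution of the $k$-th highest value. For $k=2$, Tang and Wang proved that a second-price auction with a reserve secures a $2-\sqrt2\approx0.586$ fraction of the optimal worst-case revenue. They asked for the tight ratio and for guarantees when $k>2$. We determine the ratio for $k=2$ to within $0.005$: it lies between $0.603$ and $0.608$. For general $k$, we show that it equals $\frac12+\frac1{4k}+O(k^{-2}\log k)$, uniformly in $n$. The guarantees hold for arbitrary distributions. We also show that $2-\sqrt2$ is exactly the ratio against a seller who is told every bidder's distribution. Hence the max--min and min--max revenues can differ, and the improvement relies on the seller's inability to tell the bidders apart.
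\end{abstract}

\section{Introduction}

The optimal auction of \citet{myerson} is built from one value distribution per bidder. Sales records usually contain much less. The log of an ascending auction, for example, shows closing prices, and so identifies only the distribution of the second-highest value. \citet{tw} introduced a model of this situation. The seller knows the distribution $\G$ of the $k$-th highest value, and judges a mechanism by its lowest revenue over the product distributions that agree with $\G$.

For $k=1$ and $k=n$, they found optimal mechanisms. For intermediate $k$, they showed that a second-price auction with a reserve is optimal under a regularity condition. Without that condition, they proved that for $k=2$ the auction obtains a $2-\sqrt2$ fraction of the optimal worst-case revenue. We take up two questions that they left open.

\paragraph{The Cost of Simplicity.}
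How much can the seller lose by running a second-price auction when $k=2$? The constant $2-\sqrt2$ comes from bounding the optimal revenue of one consistent distribution. Such a bound treats the seller as if he knew which bidder has which marginal, although his data are anonymous.

\paragraph{Lower Order Statistics.}
What can be guaranteed when $k>2$, as when the data are clearing prices of multi-unit sales? Known results for i.i.d.\ bidders give the ratio $1/(2-1/n)$. This does not depend on $k$, and it tends to $1/2$ in large markets.

\subsection{Main Results}

\begin{theorem}[Informal]
For $k=2$, the best second-price auction with a reserve always guarantees at least a $0.603$ fraction of the optimal worst-case revenue. The statement is false with $0.608$ in place of $0.603$.
\end{theorem}

In the hard cases, a better mechanism charges a high price to a rare high-value bidder and keeps a sale at a low price as a fallback. We build a consistent distribution that makes the fallback costly. It has two strong bidders, and each other bidder is, with a small probability, an independent copy of a strong bidder. When a copy appears, an anonymous mechanism cannot identify it. We choose the frequency of copies so that a low price on such profiles gains nothing over a high one. For the upper bound, we give a lottery whose winning probabilities depend on the number of bids. The exact ratio, within this interval, remains open.

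\begin{theorem}[Informal]
For $k=2$ and a benchmark seller who learns the marginals before choosing a mechanism, the tight ratio is $1/\bigl(1+\sqrt{(n-1)/(2n)}\bigr)$ for every $n$.
\end{theorem}

This ratio decreases to $2-\sqrt2$. Thus no argument that bounds the optimal revenue of a consistent distribution can improve the constant of \citet{tw}. The two theorems together show that, for $n\ge8$, the robust design problem may have no saddle point.

\begin{theorem}[Informal]
For all $n\ge k\ge2$, the largest factor by which the optimal worst-case revenue can exceed that of the best second-price auction lies between $2-\frac1k$ and $2-\frac1{k+2\ln k+5}$.
\end{theorem}

So the familiar factor $2-1/n$ is essentially replaced by $2-1/k$, however many bidders there are.

\subsection{Literature Review}

\paragraph{Robust auctions with order-statistic information.}
The closest work is that of \citet{tw}. We use their formula for the worst-case revenue of the second-price auction. Our analysis also starts from their instance with two active bidders and their scalar inequality. \citet{bachrach} study a seller who knows expectations of order statistics, for i.i.d.\ or arbitrarily correlated values. In their settings the max--min revenue of dominant-strategy mechanisms equals the min--max Bayesian revenue. Our results show that this equality fails in the present model.

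\paragraph{Simple versus optimal mechanisms.}
For known distributions, the loss from anonymous reserves and prices has been studied by \citet{hr}, \citet{alaei}, and many others. For $n$ i.i.d.\ bidders without regularity, \citet{dfk} prove that the tight gap between the optimal auction and a single posted price is $2-1/n$. Our hard examples use the same kind of two-point distribution as their lower bound. The new difficulty is that our mechanism must do well on every consistent product distribution.

\paragraph{Anonymous auctions.}
\citet{tzamos} study anonymous dominant-strategy auctions for asymmetric bidders. They view such an auction as permuting the bidders at random and inferring each bidder's distribution from the other bids. We adopt this view, and design distributions on which the inference is of little use.

\section{Preliminaries}

One item is sold to $n$ bidders whose nonnegative values are drawn from $\dists=\F_1\times\cdots\times\F_n$. The \emph{survival function} of a random value $V$ is $v\mapsto\P[V\ge v]$. Fix $2\le k\le n$, and let $\Pi_k(\G)$ be the set of product distributions under which the $k$-th highest value $v_{(k)}$ has distribution $\G$. Mechanisms may be randomized. They are dominant-strategy incentive compatible and ex-post individually rational, in expectation over their own randomness. We write $\opt(\dists)$ for the optimal revenue under $\dists$, and $\spa(p)$ for the second-price auction with reserve $p$. Define
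\[
\cR_k(\G):=\sup_{\mech}\inf_{\dists\in\Pi_k(\G)}\Rev(\mech,\dists),\qquad
\cS_k(\G):=\sup_{p\ge0}\inf_{\dists\in\Pi_k(\G)}\Rev(\spa(p),\dists).
\]
Our guarantees are trivial if $\cS_k(\G)=\infty$. If $\cS_k(\G)=0$, then $\G$ is the point mass at zero and $\cR_k(\G)=0$. Excluding these cases, let
\[
\rho_{n,k}:=\inf_{\G}\frac{\cS_k(\G)}{\cR_k(\G)},\qquad \rho_k:=\inf_{n\ge k}\rho_{n,k}.
\]

\begin{fact}[{\citealp[Claim 2.1 and Theorem 5.1]{tw}}]\label{fact:tw}
There is a unique $\F$ with $\F^n\in\Pi_k(\G)$. For each $p\ge0$, the revenue of $\spa(p)$ is minimized over $\Pi_k(\G)$ at $\F^n$. Consequently,
\[
\cS_k(\G)=\sup_{p\ge0}\Bigl(p\cdot\P_{\F^n}[v_{(1)}\ge p]+\int_p^\infty\P_{\F^n}[v_{(2)}\ge v]\dd v\Bigr).
\]
\end{fact}

Throughout, $t$ and $f$ are the survival functions of $\G$ and $\F$, and $\beta:=1-(1-f)^n$. We write $e_j$ for the $j$-th elementary symmetric polynomial.

\subsection{Mechanisms}

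\paragraph{Random Prices.}
Fix the bids of all bidders but one. By the characterization of \citet{myerson}, the remaining bidder in effect faces a random price $\theta\in[0,\infty]$. Her allocation is the probability that she accepts, and her payment is at most the expectation of $\theta$ times the indicator of acceptance. Each realized price is accepted either when $v\ge\theta$ or when $v>\theta$. We check inequalities for the first kind, and the second follows by a limit from the right.

The item is sold at most once. So, for survival functions $q_1,\dots,q_n$ and any $\mu\ge0$,
\begin{equation}\label{eq:exante}
\opt(\dists)\le\mu+\sum_{i=1}^n\sup_{v\ge0}\,(v-\mu)q_i(v).
\end{equation}
This is the Lagrangian form of the standard ex-ante relaxation \citep{chk}.

\paragraph{Symmetric Mechanisms.}
The set $\Pi_k(\G)$ is closed under permutations of the bidders. Applying a uniformly random permutation before running a mechanism therefore cannot reduce its worst-case revenue. Hence
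\begin{equation}\label{eq:sym}
\cR_k(\G)\le\sup_{\mech\text{ symmetric}}\Rev(\mech,\dists)\qquad\text{for every }\dists\in\Pi_k(\G).
\end{equation}
In a symmetric mechanism, the law of a bidder's price depends only on the multiset of the other bids.

\subsection{A Two-Point Family}

All our upper bounds on approximation ratios use one family. For large $M$, let $\F$ equal $M$ with probability $1/(nM)$ and $1$ otherwise. Let $\G_M$ be the distribution of $v_{(k)}$ under $\F^n$, and let $\tau$ be its mass at $M$. Under $\F^n$, a reserve $p\le1$ earns between $1$ and $1+1/M$, and a larger reserve earns at most $1$. Thus, as $M\to\infty$,
\begin{equation}\label{eq:twopoint}
\cS_k(\G_M)\to1,\qquad M^k\tau\to\binom nk n^{-k}.
\end{equation}
Call a value \emph{active} if it is at least $1$, and \emph{high} if it is at least $M$. Consider any $\dists\in\Pi_k(\G_M)$. By independence, at least $k$ bidders are active with probability one. If $b_i$ is the probability that bidder $i$ is high, a union bound gives $e_k(b)\ge\tau$.

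\begin{lemma}\label{lem:lottery}
Let $x_k\ge x_{k+1}\ge\cdots\ge0$ satisfy $mx_m\le1$, and put
\[
V_m(h):=mx_m+(1-x_m)\sum_{i\le m}h_i+(1-x_{m+1})\sum_{i>m}h_i.
\]
Then $\liminf_{M\to\infty}\cR_k(\G_M)$ is at least the infimum of $V_m(h)$ over $k\le m\le n$ and $h\in[0,\infty)^n$ with $e_k(h)\ge\binom nk n^{-k}$.
\end{lemma}

\begin{proof}
Set $x_m:=x_k$ for $m<k$. If some bid is high, give the item to a uniformly random high bidder. Otherwise, if $m$ bids are active, give it to each of them with probability $x_m$. This rule is monotone. With Myerson's payments, the revenue is $mx_m$ if no bid is high, $x_m+M(1-x_m)$ if exactly one is, and $M$ if several are.

Fix $\dists\in\Pi_k(\G_M)$ and put $h_i:=Mb_i$. The infimum in the statement is at most $2$, as the uniform vector shows. A high bid yields revenue at least $M/2$, so we may assume that one occurs with probability at most $4/M$. Then $\sum_ib_i\le-\ln(1-4/M)=O(1/M)$. Let $Z$ count the active bidders, and let $Z_{-i}$ count those other than $i$. Uniformly in $\dists$, the revenue is at least
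\[
\E[Zx_Z]+\sum_ih_i\bigl(1-\E[x_{Z_{-i}+1}]\bigr)-O(1/M).
\]
For fixed $h$, the main term is affine in each bidder's probability of being active. It is therefore at least its value at some $0/1$ vector with $m\ge k$ ones, which is $V_m(h)$ after relabeling. Finally, $e_k(h)\ge M^k\tau$. By \eqref{eq:twopoint}, scaling $h$ by $1+o(1)$ meets the constraint in the statement.
\end{proof}

\section[Second Order Statistic: k=2]{Second Order Statistic: $k=2$}

Define the constants
\[
\lambda:=\frac{\sqrt{11}-2}{7}=0.18808\ldots,\qquad
C:=\frac{\sqrt{11}}3+\frac23e^{-\lambda}=1.65790\ldots.
\]

\begin{theorem}\label{thm:second}
For every $n\ge2$ and every distribution $\G$ on $[0,\infty)$, we have $\cR_2(\G)\le C\cdot\cS_2(\G)$. Moreover,
\[
0.603<\frac1C\le\rho_2\le\frac1{1.645}<0.608.
\]
\end{theorem}

Section~\ref{sec:active} uses two active bidders to settle $n\le7$ and to restrict the shape of $\G$. Section~\ref{sec:two} bounds the optimal revenue from two i.i.d.\ bidders. Section~\ref{sec:instance} constructs the new instance, and Section~\ref{sec:proof} completes the proof.

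We write $u:=\sqrt t$ and $c:=c_n:=\sqrt{(n-1)/(2n)}$, and often omit the argument $v$. When bounding $\cR_2(\G)$ from above, we rescale values so that $\cS_2(\G)=1$. Fact~\ref{fact:tw} then says that
\begin{equation}\label{eq:norm}
v\beta(v)+\int_v^\infty t\le1\qquad\text{for all }v\ge0.
\end{equation}

\subsection{Two Active Bidders}\label{sec:active}

Part (a) of the next lemma sharpens Lemma~5.3 of \citet{tw} from $1/\sqrt2$ to $c_n$, by their argument. Part (b) appears in the proof of their Proposition~5.2.

\begin{lemma}\label{lem:scalar}
Let $\psi(b):=b+(1-b)\ln(1-b)=\sum_{j\ge2}\frac{b^j}{j(j-1)}$. At every $v$,
\[
\text{\emph{(a)}}\quad u\le\beta\,\bigl(c+(1-c)u\bigr),\qquad\qquad\text{\emph{(b)}}\quad t\le\psi(\beta).
\]
\end{lemma}

\begin{proof}
Let $x:=1-f(v)$. Both claims are clear for $x\in\{0,1\}$, so assume $0<x<1$. We have $\beta=(1-x)U$ and $t=(1-x)^2W$, where $U:=\sum_{j=0}^{n-1}x^j$ and $W:=\sum_{j=0}^{n-2}(j+1)x^j$. With $a:=1/c-1$, part (a) is equivalent to
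\[
D(x):=U^2-W(1+ax^n)^2\ge0.
\]
The only coefficients of $D$ that can be nonzero are $d_{n-1}=n$ and, for $0\le i\le n-2$,
\[
d_{n+i}=n-1-i-2a(i+1),\qquad d_{2n+i}=-a^2(i+1).
\]
So there is $j_0$ with $d_j\ge0$ for $j\le j_0$ and $d_j\le0$ for $j>j_0$. Hence $D(x)\ge x^{j_0}D(1)$, and $D(1)=n^2-\binom n2c^{-2}=0$.

For (b), the bound $(1-x)/x\ge-\ln x$ gives $1-t=x^n\bigl(1+n\frac{1-x}x\bigr)\ge x^n(1-\ln x^n)=1-\psi(\beta)$.
\end{proof}

Multiplying (a) by $v$ and using \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:line}
(v-1)u\le c(1-u),\qquad\text{and in particular}\qquad vu\le1.
\end{equation}
Let $\dists^\star\in\Pi_2(\G)$ have two bidders with survival function $u$, and $n-2$ bidders with value zero.

\begin{proposition}\label{prop:minmax}
For every $n\ge2$,
\[
\sup_\G\frac{\inf_{\dists\in\Pi_2(\G)}\opt(\dists)}{\cS_2(\G)}=1+c_n.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:line}, $(v-(1-c))u\le c$. So \eqref{eq:exante} with $\mu=1-c$ gives $\opt(\dists^\star)\le1+c$.

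Conversely, take any $\dists\in\Pi_2(\G_M)$. Say bidders $1$ and $2$ are always active and $b_1\le b_2$. Then
\[
\Bigl(\sum_ib_i\Bigr)^2\ge2e_2(b)+2b_1^2\ge2\tau+2b_1^2\ge(\sqrt\tau+b_1)^2,
\]
so $\sum_{i\ge2}b_i\ge\sqrt\tau$. Offer the price $M$ to bidders $2,\dots,n$ in turn, and then the price $1$ to bidder $1$. This earns at least $1+(M-1)(1-e^{-\sqrt\tau})$, which tends to $1+c$ by \eqref{eq:twopoint}.
\end{proof}

Since $1+c_7=1+\sqrt{3/7}<1.655<C$, the inequality $\cR_2\le C\cdot\cS_2$ holds for $n\le7$. For larger $n$, the same instance shows that a counterexample must have a thin upper tail.

\begin{lemma}\label{lem:hard}
Suppose that $\cS_2(\G)=1$ and $\cR_2(\G)>C$. Then some $v^*$ satisfies $u(v^*)>0.77$ and $v^*>0.243+0.707/u(v^*)$. Moreover,
\begin{equation}\label{eq:thin}
v\le1.16+\frac1{20\,t(v)}\qquad\text{whenever }t(v)>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:=1/\sqrt2$ and $\mu:=C-2\gamma=0.2436\ldots$. Since $\opt(\dists^\star)>C$, inequality \eqref{eq:exante} gives $v^*$ with $(v^*-\mu)u(v^*)>\gamma$.

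Consider the power series $\chi(b):=(1-\mu b)^2\psi(b)/b^2$. For $j\ge2$, its coefficient of $b^j$ is at least $\frac1{(j+1)(j+2)}-\frac{2\mu}{j(j+1)}>0$, so $\chi$ is convex on $[0,1)$. Put $b_1:=1-e^{-2}$, so that $\psi(b_1)=1-3e^{-2}$. We have $\chi(0)=1/2$ and $\chi(b_1)<0.496$. Hence $\chi\le1/2$ on $[0,b_1]$.

Write $t(v^*)=\psi(b)$ with $b\in(0,1]$. Lemma~\ref{lem:scalar}(b) and \eqref{eq:norm} give $v^*\le1/\beta(v^*)\le1/b$. If $b\le b_1$, then $(v^*-\mu)u(v^*)\le\sqrt{\chi(b)}\le\gamma$, a contradiction. Therefore $u(v^*)>\sqrt{1-3e^{-2}}>0.77$ and $v^*<1/b_1<1.16$.

Lemma~\ref{lem:scalar}(a) remains true with the larger constant $\gamma$ in place of $c$. Together with \eqref{eq:norm}, it yields
\[
\int_{v^*}^\infty t\le1-v^*\beta(v^*)\le\beta(v^*)\Bigl(\frac\gamma{u(v^*)}+1-\gamma-v^*\Bigr)\le1-\gamma-\mu<\frac1{20}.
\]
Thus $(v-v^*)t(v)\le1/20$ for all $v$, which gives \eqref{eq:thin}.
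\end{proof}

\subsection{A Bound on the Gain from Ironing}\label{sec:two}

\begin{lemma}\label{lem:iron}
Let $\Q$ have survival function $q$. Suppose that $L$ maximizes $vq(v)$ and that the maximum is positive. Put $a_0:=q(L)$ and $\eta:=\sup_v(v-L)q(v)$. Then
\[
\opt(\Q^2)\le L(2a_0-a_0^2)+\int_L^\infty q^2+\eta a_0.
\]
\end{lemma}

\begin{proof}
For $a\in(0,1]$, let $p(a):=\max\{v:q(v)\ge a\}$ and $r(a):=ap(a)$. The function $p$ is nonincreasing and left continuous. So $r$ is upper semicontinuous, and it attains its maximum $La_0$ at $a_0$. Let $\bar r$ be its least concave majorant on $(0,a_0]$, extended by the constant $La_0$ to $(0,1]$.

We first recall why $\opt(\Q^2)\le2\int_0^1\bar r$ \citep{myerson,border}. Write the values as $p(U_1),p(U_2)$ with $U_1,U_2$ independent and uniform. Bidder $i$ accepts her price when $U_i$ is below a random threshold $A_i$ that is independent of $U_i$. She pays at most $\E[\bar r(A_i)]$, where $\bar r(0):=\bar r(0^+)$. For each $b\in(0,1]$, feasibility gives
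\[
\sum_{i=1}^2\E[\min(A_i,b)]\le\P[\min(U_1,U_2)\le b]=2\int_0^1\min(a,b)\dd a.
\]
The claim follows because $\bar r$ is a constant plus a nonnegative mixture of the functions $\min(\cdot,b)$.

Next, $\bar r(x)\le Lx+\eta$ on $(0,a_0]$, because the same holds for $r$. The set $\{x\in(0,a_0):r(x)<\bar r(x)\}$ is open. On each of its components $(a,b)$, the majorant $\bar r$ is affine, and $\bar r(b)=r(b)$. On this interval $\bar r(x)-r(x)\le\bar r(x)-xp(b)$. The right side is affine, vanishes at $b$, and is at most $\eta$ because $p(b)\ge L$. Its integral is thus at most $\eta(b-a)/2$. Summing over the components,
\[
2\int_0^1\bar r\le2\int_0^{a_0}r+\eta a_0+2(1-a_0)La_0.
\]
Finally, $2\int_0^{a_0}r=\int_0^\infty\min(q(v),a_0)^2\dd v=La_0^2+\int_L^\infty q^2$.
\end{proof}

\subsection{An Instance with Hidden Copies}\label{sec:instance}

In this subsection we assume that $n\ge8$, $\cS_2(\G)=1$, and $\cR_2(\G)>C$. There are two \emph{strong} bidders and $N:=n-2$ \emph{weak} bidders. Fix a \emph{cutoff} $s\in[0,1/20]$. For $q\in[0,1]$, put
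\[
\hat q:=\min(q,s),\qquad\Lambda:=\lambda(q+6\hat q).
\]
Note that $\Lambda\le7\lambda q$ and $\Lambda<1/4$. Consider $n$ independent trials, two with success probability $q$ and $N$ with success probability $\Lambda/N$. Let $T_s(q)$ be the probability of at least two successes. Then $T_s$ is a continuous increasing bijection of $[0,1]$, and $T_s(q)$ is nondecreasing in $s$. Hence
\[
q(v)=q_s(v):=T_s^{-1}(t(v))
\]
is the survival function of a distribution $\Q_s$, and $q_s(v)$ is nonincreasing in $s$.

Let $\sigma:=6\lambda s$, and define $\dists_s$ as follows. The strong bidders draw their values from $\Q_s$. Each weak bidder independently has one of three types.
\begin{itemize}
\item With probability $\lambda/N$, she is a \emph{copy} and draws her value from $\Q_s$.
\item With probability $\sigma/N$, she is a \emph{tail bidder}, with survival function $\hat q(v)/s$.
\item Otherwise she is \emph{null} and has value zero.
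\end{itemize}
Her overall survival function is $\Lambda(v)/N$ for $v>0$, so $\dists_s\in\Pi_2(\G)$. Conditioning on the two strong trials gives
\begin{equation}\label{eq:sandwich}
q^2+2q(1-q)(1-e^{-\Lambda})\le t\le\bigl(q+(1-q)\Lambda\bigr)^2,
\qquad\text{and so}\qquad\frac{4u-1}3\le q\le u.
\end{equation}

We need one inequality for high values and one for low values.

\begin{lemma}\label{lem:high}
If $q(v)\le1/10$, then $(v-1)(q+2\hat q)\le1-q$.
\end{lemma}

\begin{proof}
Assume $q>0$, and put $y:=c(q+2\hat q)$ and $\delta:=q-\hat q$. By \eqref{eq:line}, it suffices to prove that $u(1+y-q)\ge y$.

Let $e_2,e_3$ be evaluated at the $n$ success probabilities, and let $w:=(1-1/N)\Lambda^2/2$. Then
\[
e_2=q^2+2q\Lambda+w,\qquad e_3\le q^2\Lambda+2qw+w\Lambda/3.
\]
With $x:=\Lambda/q\le7\lambda<4/3$, we get
\[
0.8qe_2-e_3\ge q^3\bigl(0.8+0.6x-0.6x^2-x^3/6\bigr)\ge0,
\]
because the cubic is concave on $[0,4/3]$ and positive at both ends. Bonferroni's inequality now gives $u^2\ge e_2-2e_3\ge(1-1.6q)e_2$.

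We claim that $\sqrt{e_2}\ge y+(1-c)\delta$. Fix $q$ and regard $\hat q$ as a variable in $[0,q]$. The right side is affine, and $\sqrt{e_2}$ is concave on the nonnegative orthant, so it suffices to check the endpoints. At $\hat q=0$, the claim is $\sqrt{e_2}\ge q$, which is clear. At $\hat q=q$, the identity $2+7\lambda=\sqrt{11}$ gives
\[
2e_2=\bigl(9-49\lambda^2/N\bigr)q^2\ge9(1-1/n)q^2=2y^2.
\]
This proves the claim. Since $2y\le0.4c\le1-c$, it follows that $\sqrt{e_2}\ge y(1+2\delta)$.

For $n\ge8$ we have $y-q=(3c-1)q-2c\delta\ge0.98q-1.5\delta$. As $\delta\le0.1$, this implies $(1+y-q)(1+2\delta)\ge1+0.98q$. Therefore, for $q\le0.1$,
\[
u^2(1+y-q)^2\ge y^2(1-1.6q)(1+1.96q)\ge y^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
If $q(v)\ge1/2$, then $2q-q^2\le\beta\,\bigl(1+\frac{1-q}3\bigr)$.
\end{lemma}

\begin{proof}
If $q=1$, then $t=\beta=1$. Otherwise let $d:=1-q\in(0,1/2]$ and $\zeta:=d(1+3d)/(3+d)$. The claim is $\beta\ge1-\zeta$. By Lemma~\ref{lem:scalar}(b), it suffices to show that $1-t\le1-\psi(1-\zeta)=\zeta(1-\ln\zeta)$.

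We use \eqref{eq:sandwich}, the bound $e^{-x}\le1-0.9x$ on $[0,0.2]$, and $1.8\lambda>1/3$ to obtain
\[
\frac{1-t}d\le d+2qe^{-\lambda q}\le d+2q-\frac{q^2}3=\frac32+\frac q2-\frac{q^2}3-\frac d2\le1.69-\frac d2.
\]
It remains to show that
\[
\Phi(d):=1-\ln\frac{d(1+3d)}{3+d}-\Bigl(1.69-\frac d2\Bigr)\frac{3+d}{1+3d}\ge0.
\]
Differentiating and using $1/(3+d)\le1/3$, we find for $d\le1/2$ that
\[
(1+3d)^2\Phi'(d)\le6.36-\frac1d-15d+4.5d^2\le6.36-\frac1d-12d\le6.36-2\sqrt{12}<0.
\]
Hence $\Phi(d)\ge\Phi(1/2)=1+\ln2.8-2.016>0$.
\end{proof}

We now choose the cutoff. A larger $s$ moves more of the upper tail away from the strong bidders, but it also creates more tail bidders.

\begin{definition}
A value $v$ is a \emph{violation} for $s$ if $q_s(v)\le2/3$ and $(v-0.8)q_s(v)>1/3$. The cutoff $s$ is \emph{admissible} if it has no violation. Its \emph{slack} is $K(s):=\int_{1.31}^\infty(t-q_s^2)$.
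\end{definition}

The slack is finite, nonnegative, and nondecreasing in $s$. The next lemma shows that whenever tail bidders are needed, there is slack in proportion to their number.

\begin{lemma}\label{lem:cutoff}
The cutoff $1/20$ is admissible. If $s$ is not admissible, then $K(s)\ge0.62\cdot6\lambda s$.
\end{lemma}

\begin{proof}
Let $v_1$ be a violation for $s$, and write $a:=q(v_1)$. If $a\le s$, Lemma~\ref{lem:high} gives $(v_1-2/3)a\le1/3$, which is impossible. So $a>s$. By \eqref{eq:thin} and \eqref{eq:sandwich},
\begin{equation}\label{eq:viol}
\frac13<0.36a+\frac1{20\bigl(a+2(1-a)(1-e^{-\Lambda(v_1)})\bigr)}.
\end{equation}
If $a\in[0.15,2/3]$, then $1-e^{-\Lambda(v_1)}\ge1/40$, and the right side is at most $0.36a+1/(1+19a)$. This convex function is below $0.32$ at both endpoints. Hence $a<0.15$.

If $s=1/20$, then $a\in[0.05,0.15]$ and $1-e^{-\Lambda(v_1)}\ge1-e^{-0.35\lambda}\ge1/16$. The right side of \eqref{eq:viol} is then at most $0.36a+0.4/(1+7a)$. This is again convex and below $0.32$ at both endpoints, so $1/20$ has no violation.

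For the second claim, note that $v_1>0.8+1/(3a)$. For $v\in[1.31,v_1]$, we have $a\le q(v)\le1/v<1-a$ by \eqref{eq:line} and \eqref{eq:sandwich}. Also $\Lambda(v)\ge\lambda(a+6s)$, and $\lambda(a+6s)<0.1$. By \eqref{eq:sandwich}, on this interval
\[
t-q^2\ge2a(1-a)\cdot0.95\lambda(a+6s).
\]
Integrating and using $a\ge s\max(1,20a)$ gives $K(s)\ge1.9\lambda sX(a)$, where
\[
X(a):=\bigl(\tfrac13-0.51a\bigr)(1-a)\bigl(6+\max(1,20a)\bigr).
\]
The function $X$ is decreasing on $[0,0.05]$ and log-concave on $[0.05,0.15]$. Moreover, $X(0.05)>2.04$ and $X(0.15)>1.96$. Thus $K(s)\ge1.9\cdot1.96\,\lambda s\ge0.62\cdot6\lambda s$.
\end{proof}

\begin{lemma}\label{lem:admissible}
If $s$ is admissible, then $\opt(\Q_s^2)\le4/3-K(s)$, and for every $v$,
\begin{equation}\label{eq:prices}
(v-1)q\le\frac13,\qquad\qquad vq+2(v-1)\hat q\le1.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:prices} follows from admissibility if $q\le2/3$, and from $vq\le1$ otherwise. The second is equivalent to $(v-1)(q+2\hat q)\le1-q$, and we may assume $v>1$. For $q\le0.1$, it is Lemma~\ref{lem:high}. For $0.1<q\le1/3$, the left side is at most $2(v-1)q\le2/3\le1-q$. For $q>1/3$, it is at most $1.3(v-1)u\le1.3c(1-u)\le1-q$, by \eqref{eq:line}.

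By Lemma~\ref{lem:hard} and \eqref{eq:sandwich}, with $u^*:=u(v^*)>0.77$,
\[
v^*q(v^*)\ge(0.243u^*+0.707)\,\frac{4-1/u^*}3>0.8.
\]
The function $vq(v)$ is upper semicontinuous, and admissibility gives $\limsup_{v\to\infty}vq(v)\le1/3$. So it has a maximizer $L$. With $a_0:=q(L)$, we have $L\ge La_0>0.8$. Either $a_0>2/3$, or $0.8<La_0\le1/3+0.8a_0$. In both cases $a_0>7/12$. Then \eqref{eq:thin} and $t\ge q^2$ give $L<1.31$.

Next, $(v-L)q\le1/3$ for all $v$. For $q\le2/3$, this follows from admissibility. For $q>2/3$, we use $L\ge vq$ to get $(v-L)q\le vq(1-q)\le1/3$. Lemmas~\ref{lem:iron} and~\ref{lem:low} and inequality \eqref{eq:norm} now yield
\[
\opt(\Q_s^2)\le L\beta(L)\Bigl(1+\frac{1-a_0}3\Bigr)+\int_L^\infty t-K(s)+\frac{a_0}3\le\frac43-K(s).\qedhere
\]
\end{proof}

The next lemma is where anonymity enters. Let $p_0:=(1-(\lambda+\sigma)/N)^N\le e^{-\lambda-\sigma}$ be the probability that all weak bidders are null.

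\begin{lemma}\label{lem:revenue}
If $s$ is admissible, then every symmetric mechanism $\mech$ satisfies
\[
\Rev(\mech,\dists_s)\le\frac{\sqrt{11}}3+\sigma+p_0\Bigl(\frac23-K(s)\Bigr).
\]
\end{lemma}

\begin{proof}
Define a bidder's \emph{net payment} to be her payment minus her allocation if there is a tail bidder, and her payment otherwise. A tail bidder exists with probability at most $\sigma$. So the revenue is at most $\sigma$ plus the total expected net payment. For each bidder, we condition on the types of the \emph{other} weak bidders. A price of zero yields no positive net payment, so we only consider prices $\theta>0$.

\smallskip\noindent\textit{Case 1: the bidder is strong and all weak bidders are null.}
The two strong bidders together contribute at most $p_0\,\opt(\Q_s^2)\le p_0(4/3-K(s))$.

\smallskip\noindent\textit{Case 2: another bidder is a tail bidder.}
Given the other bids and the price $\theta$, a strong bidder's expected net payment is $(\theta-1)q(\theta)\le1/3$. A weak bidder's is $(\theta-1)\Lambda(\theta)/N\le7\lambda/(3N)$. Call these two bounds the bidders' \emph{allowances}.

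\smallskip\noindent\textit{Case 3: all remaining situations.}
For $0\le\ell\le N-1$, we group together a weak bidder whose opponents include exactly $\ell$ copies, and a strong bidder whose opponents include exactly $\ell+1$ copies. No opponent is a tail bidder. In both situations, the other bids consist of $\ell+2$ independent draws from $\Q_s$, padded with zeros. By symmetry, the price $\theta$ has the same law in both. With $z:=1-(\lambda+\sigma)/N$, the two situations have respective probabilities
\[
w_\ell:=\binom{N-1}\ell\Bigl(\frac\lambda N\Bigr)^\ell z^{N-1-\ell}
\qquad\text{and}\qquad
\binom N{\ell+1}\Bigl(\frac\lambda N\Bigr)^{\ell+1}z^{N-1-\ell}=\alpha\lambda w_\ell,
\]
where $\alpha:=1/(\ell+1)$. Summed over the $N$ weak and two strong bidders, the group contributes at most
\[
\lambda w_\ell\,\E\bigl[\theta q(\theta)+6(\theta-1)\hat q(\theta)+2\alpha\theta q(\theta)\bigr].
\]
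We claim that the bracket is at most $7/3+2\alpha/3$. Both sides are affine in $\alpha$, so it suffices to check $\alpha\in\{0,1\}$. For $\alpha=1$, the claim is the second inequality in \eqref{eq:prices}. For $\alpha=0$, the two inequalities in \eqref{eq:prices} bound the bracket by $1+4(\theta-1)\hat q\le7/3$. Thus the group contributes no more than if each bidder paid her allowance.

\smallskip
Cases 2 and 3 cover each weak bidder with probability one, and each strong bidder with probability $1-p_0$. Hence
\[
\Rev(\mech,\dists_s)\le\sigma+p_0\Bigl(\frac43-K(s)\Bigr)+\frac{7\lambda}3+\frac23(1-p_0).
\]
The lemma follows because $7\lambda+2=\sqrt{11}$.
\end{proof}

\subsection[Proof of the Main Result]{Proof of Theorem~\ref{thm:second}}\label{sec:proof}

\begin{proof}
\textit{Step 1: the guarantee.}
Suppose, for a contradiction, that $\cS_2(\G)=1$ and $\cR_2(\G)>C$. By Proposition~\ref{prop:minmax}, $n\ge8$. Admissible cutoffs exist by Lemma~\ref{lem:cutoff}. Let $s^*$ be their infimum, and put $\sigma^*:=6\lambda s^*<0.06$. No cutoff below $s^*$ is admissible. Since $K$ is nonnegative and nondecreasing, Lemma~\ref{lem:cutoff} gives $K(s)\ge0.62\sigma^*$ for all $s\ge s^*$. For these $s$ we also have $p_0\le e^{-\lambda}/(1+\sigma^*)$. Apply \eqref{eq:sym} and Lemma~\ref{lem:revenue} along admissible cutoffs tending to $s^*$:
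\[
\cR_2(\G)\le\frac{\sqrt{11}}3+\sigma^*+e^{-\lambda}\,\frac{2/3-0.62\sigma^*}{1+\sigma^*}
=C+\sigma^*\Bigl(1-\frac{e^{-\lambda}(2/3+0.62)}{1+\sigma^*}\Bigr).
\]
Since $e^{-\lambda}(2/3+0.62)>1.06$, the right side is at most $C$, a contradiction.

\smallskip\noindent\textit{Step 2: the upper bound on $\rho_2$.}
Let $\kappa:=0.645$, and apply Lemma~\ref{lem:lottery} with
\[
x_2=0.5,\qquad x_3=0.289,\qquad x_4=0.205,\qquad x_m=\frac\kappa{m-1}\quad(m\ge5).
\]
Put $A_m:=1-x_{m+1}$ and $D_m:=\sqrt m\,(x_m-x_{m+1})\le A_m$. We have $(\sum_ih_i)^2=\|h\|_2^2+2e_2(h)$. Two applications of the Cauchy--Schwarz inequality give
\[
V_m(h)\ge mx_m+A_m\sum_ih_i-D_m\|h\|_2\ge mx_m+\sqrt{A_m^2-D_m^2}\,\sqrt{2e_2(h)}.
\]
For $m=2,3,4$, the quantity $mx_m+\sqrt{A_m^2-D_m^2}$ exceeds $1.645$, $1.648$, and $1.654$, respectively. For $m\ge5$, we have $A_m=1-\kappa/m$ and $D_m^2=\kappa^2/(m(m-1)^2)$, so it is at least
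\[
mx_m+A_m-\frac{D_m^2}{A_m}\ge\frac{m\kappa}{m-1}+1-\frac\kappa m-\frac\kappa{m(m-1)}=1.645.
\]
The constraint in Lemma~\ref{lem:lottery} is $2e_2(h)\ge1-1/n$. Hence $\liminf_M\cR_2(\G_M)\ge1.645\sqrt{1-1/n}$, while $\cS_2(\G_M)\to1$. Letting $n\to\infty$ gives $\rho_2\le1/1.645$.
\end{proof}

\subsection{Discussion}

\paragraph{Choice of the Reserve.}
The auction is the one recommended by \citet{tw}: optimize the reserve for the consistent i.i.d.\ distribution. The instance $\dists_s$ is used only in the analysis. As in their theorem, an arbitrarily small loss is needed if the supremum defining $\cS_2(\G)$ is not attained.

\paragraph{Non-Existence of a Saddle Point.}
For $n\ge8$, we have $1+c_n>1.66>C$. Theorem~\ref{thm:second} and the proof of Proposition~\ref{prop:minmax} then show that, for all large $M$,
\[
\sup_\mech\inf_{\dists\in\Pi_2(\G_M)}\Rev(\mech,\dists)<\inf_{\dists\in\Pi_2(\G_M)}\sup_\mech\Rev(\mech,\dists).
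\]
In contrast, \citet{tw} show that the two sides agree for $k=1$ and $k=n$.

\section[General Order Statistics]{General Order Statistics: $2\le k\le n$}

For general $k$, a single hidden copy suffices to find the first-order dependence of the ratio on $k$.

\begin{theorem}\label{thm:general}
For all $n\ge k\ge2$,
\[
2-\frac1k\le\frac1{\rho_{n,k}}\le2-\frac1{k+2\ln k+5}.
\]
In particular, $\rho_{n,k}=\frac12+\frac1{4k}+O(k^{-2}\log k)$, uniformly in $n$.
\end{theorem}

\begin{proof}
For the first inequality, apply Lemma~\ref{lem:lottery} with $x_m=1/m$. By Maclaurin's inequality, $e_k(h)\ge\binom nkn^{-k}$ implies $\sum_ih_i\ge1$. Hence $V_m(h)\ge2-1/k$ for every $m\ge k$, and \eqref{eq:twopoint} gives the claim.

For the second, normalize $\cS_k(\G)=1$. Fix $\sigma>0$, and let $p:=1/(1-e^{-\sigma})$. We will show that
\begin{equation}\label{eq:general}
\cR_k(\G)\le1+p-\frac1{k+1+\sigma}.
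\end{equation}

\smallskip\noindent\textit{Step 1: high prices.}
Let $f_0:=\min(f,\sigma/n)$. Fact~\ref{fact:tw} gives $v(1-e^{-nf_0(v)})\le v\beta(v)\le1$. The function $g(x):=1/(1-e^{-x})-1/x$ is positive and increasing for $x>0$. If $x:=nf_0(v)>0$, then $v\le g(x)+1/x\le g(\sigma)+1/x$. Therefore
\begin{equation}\label{eq:top}
\Bigl(v-p+\frac1\sigma\Bigr)f_0(v)\le\frac1n\quad\text{for all }v,\qquad\text{and}\qquad f(v)<\frac\sigma n\quad\text{for }v>p.
\end{equation}
If $\sigma\ge n$, then $f_0=f$, and \eqref{eq:exante} gives $\opt(\F^n)\le1+p-1/\sigma$, which implies \eqref{eq:general}. Assume from now on that $\sigma<n$.

\smallskip\noindent\textit{Step 2: the instance.}
Define $\alpha\in[0,1)$ by
\begin{equation}\label{eq:alpha}
\frac{\alpha(k+1)}\sigma=\frac{(1-\alpha)(n-k)}n.
\end{equation}
Bidders $1,\dots,k$ are strong. Bidder $k+1$ is strong with probability $\alpha$ and weak otherwise; note that $\alpha=0$ if $n=k$. All remaining bidders are weak. A weak bidder has survival function $f_0$ on $(0,\infty)$. A strong bidder has survival function $f_1$, defined as follows.

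If $f(v)\le\sigma/n$, set $f_1(v):=f(v)$. Otherwise, as $f_1(v)$ ranges over $[\sigma/n,1]$, the probability that at least $k$ values reach $v$ increases continuously and strictly, from a number below $t(v)$ to $1$. Let $f_1(v)$ be the point at which it equals $t(v)$. Then $f_1(v)$ is a continuous nondecreasing function of $f(v)$ that fixes $0$ and $1$, so $f_1$ is a survival function. The resulting product distribution lies in $\Pi_k(\G)$. By \eqref{eq:top}, $f_1=f_0$ on $(p,\infty)$.

\smallskip\noindent\textit{Step 3: the revenue of a symmetric mechanism.}
Let $\mu_k:=p-1/n$ and $\mu_{k+1}:=p-1/\sigma$, so that $\mu_k>\mu_{k+1}>0$. When $m$ bidders are strong, define a bidder's net payment as her payment minus $\mu_m$ times her allocation. The revenue is at most $(1-\alpha)\mu_k+\alpha\mu_{k+1}$ plus the total expected net payment.

By symmetry, the law of a bidder's price $\theta$ depends only on the number $j$ of her strong opponents. Let $w_0:=(1-\alpha)(n-k)$ and $w_1:=\alpha(k+1)$. The three possible values of $j$ contribute at most the expectations of
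\begin{align*}
j=k-1:&\qquad k(1-\alpha)\,(\theta-\mu_k)f_1(\theta),\\
j=k:&\qquad w_0\,(\theta-\mu_k)f_0(\theta)+w_1\,(\theta-\mu_{k+1})f_1(\theta),\\
j=k+1:&\qquad\alpha(n-k-1)\,(\theta-\mu_{k+1})f_0(\theta).
\end{align*}
The weights $k(1-\alpha)$, $w_0+w_1$, and $\alpha(n-k-1)$ sum to $n$. We claim that each line is at most $1/n$ times its weight. For the third line, and for all lines when $\theta>p$, this follows from \eqref{eq:top}. Suppose $\theta\le p$. Then $\theta-\mu_k\le1/n$, which settles the first line. The second line is at most $w_0\sigma/n^2+w_1/\sigma$, which equals $(w_1+w_0)/n$ by \eqref{eq:alpha}.

So the total expected net payment is at most $1$. By \eqref{eq:sym}, $\cR_k(\G)\le1+p-\Gamma$, where $\Gamma:=(1-\alpha)/n+\alpha/\sigma$. Using \eqref{eq:alpha} once more,
\[
(k+1+\sigma)\Gamma\ge\frac{k(1-\alpha)}n+\frac{\alpha(k+1)}\sigma+\alpha=1.
\]
This proves \eqref{eq:general}.

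\smallskip\noindent\textit{Step 4: the choice of $\sigma$.}
Take $\sigma:=2+2\ln k$ and $y:=k+1+\sigma$. Then $p=1+1/(e^2k^2-1)$. The inequality $y(y+2)\le2(e^2k^2-1)$ holds at $k=2$, where the sides are about $53.6$ and $57.1$. It persists for larger $k$, because after division by $k^2$ the left side decreases and the right side increases. Hence $p-1\le1/y-1/(y+2)$, and \eqref{eq:general} gives $\cR_k(\G)\le2-1/(y+2)$.
\end{proof}

The guarantee used only the inequality $v\beta(v)\le\cS_k(\G)$. It therefore holds with $\cS_k(\G)$ replaced by the best posted-price revenue under $\F^n$.

\section{Conclusion and Open Questions}

We have located the approximation ratio of the second-price auction to within $0.005$ when the second-highest value is observed, and found its first-order dependence on $k$ in general. Several questions remain.

\begin{itemize}
\item We have not determined $\rho_2$ exactly, and we do not claim that either end of our interval is tight. Our adversary randomizes only over relabelings of one product distribution. Mixing different distributions may lower the seller's revenue further, but their bids may then reveal to him which one was drawn.

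\item For small $k\ge3$, the bounds of Theorem~\ref{thm:general} are far apart. It would be useful to extend the finer analysis for $k=2$ to these cases.

\item The robustly optimal mechanism for an intermediate order statistic is still unknown. Since a saddle point need not exist, its optimality cannot in general be certified by the Myerson revenue of a single consistent distribution.
\end{itemize}

\end{document}
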